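\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[a4paper,textwidth=15.2cm,textheight=23.2cm,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathcal D}
\newcommand{\K}{\mathcal K}
\newcommand{\h}{\mathfrak h}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Minimizers in M\"uller theory]{Uniqueness and Strict Positivity of
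Minimizers in M\"uller Density-Matrix Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the M\"uller functional of an atom or a molecule has at most one
spin-summed minimizer, that this minimizer has no zero eigenvalue, and that its
density vanishes nowhere. We also show that every solution of the spin-summed
M\"uller equation is the minimizer. This confirms a conjecture and solves an open
problem of Frank, Lieb, Seiringer and Siedentop.

Uniqueness and the absence of zero eigenvalues are obtained for M\"uller's whole
family of functionals, with exchange term built from $\gamma^p$ and $\gamma^{1-p}$.
They hold for $1/5<p<4/5$, which we show to be exactly the range in which the
energy is bounded below. In this range we also prove that minimizers exist for
neutral and positively charged molecules, and we determine all minimizers with spin.

The main step is to show that the power $\gamma^{\min\{p,1-p\}}$ of a minimizer is
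supermedian, in the order of operators, for the mean-field semigroup.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec1}

Density-matrix-functional theory approximates the ground state energy of a system
of electrons by the minimum of a functional of the one-particle density matrix.
A basic model of this kind is due to M\"uller \cite{Muller}; see also \cite{BB}.
It arises from Hartree--Fock theory when the density matrix in the exchange term
is replaced by its operator square root. Frank, Lieb, Seiringer and Siedentop
\cite{FLSS} proved that the M\"uller functional is convex. They deduced that all
minimizers have the same density, and they proved existence when the number of
electrons does not exceed the nuclear charge.

Three related questions about the minimizer were left unanswered in
\cite[Sections I\,C and I\,D]{FLSS}.
\begin{enumerate}
\item[(a)] Is the spin-summed density matrix itself unique? This is conjectured there.
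\item[(b)] Can the density vanish on a set of positive measure? This is stated
there as an open problem, and it is shown to be equivalent to asking whether the
spin-summed minimizer can have a zero eigenvalue.
\item[(c)] Is every solution of the variational equation a minimizer? This is
obtained there only for solutions whose density is positive almost everywhere.
\end{enumerate}
Convexity does not decide (a), because the exchange energy is homogeneous of
degree one and hence not strictly concave. The difficulty in (b) is that the
natural orbitals change sign and solve an infinite nonlocal system, so the scalar
maximum principle is not available. In the present paper we answer all three
questions. We treat (a) and (b) for the one-parameter family of functionals that
M\"uller originally proposed.

To state the problem, let $\h=L^2(\R^3)$ and let $q\ge1$ be the number of spin
states. Denote by $\D_q$ the cone of nonnegative trace-class operators $\Gamma$ on
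$\h\otimes\C^q$ with $T(\Gamma):=\Tr(-\Delta\Gamma)<\infty$, and put $\D=\D_1$.
We write $\widehat\Gamma\in\D$ for the partial trace of $\Gamma$ over $\C^q$ (the
spin-summed density matrix) and $\rho_\Gamma$ for its density. For $0<p<1$,
M\"uller's exchange energy is formally
\[
\frac12\iint
\frac{\operatorname{tr}_{\C^q}\bigl[\Gamma^p(x,y)\Gamma^{1-p}(y,x)\bigr]}{|x-y|}\,dx\,dy .
\]
Since small powers of $\Gamma$ need not have square integrable kernels, we define
it through the Fourier representation of the Coulomb potential. With $e_k$ denoting
multiplication by $e^{ik\cdot x}$, we set
\begin{equation}\label{eq.X}
X_p(\Gamma)=\int_{\R^3}F_k(\Gamma)\,d\omega(k),\qquad
F_k(\Gamma)=\Tr\bigl(\Gamma^pe_k\Gamma^{1-p}e_k^*\bigr),\qquad
d\omega(k)=\frac{dk}{4\pi^2|k|^2}.
\end{equation}
The energy functional is
\[
\E(\Gamma)=\Tr(h_0\Gamma)+D(\rho_\Gamma)-X_p(\Gamma),
\qquad
D(\rho)=\frac12\iint\frac{\rho(x)\rho(y)}{|x-y|}\,dx\,dy .
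\]
Here $h_0$ is any self-adjoint operator on $\h$ that is bounded below and has form
domain $H^1(\R^3)$. Nonlocal pseudopotentials and bounded magnetic vector
potentials are therefore allowed. By the \emph{molecular case} we mean
\begin{equation}\label{eq.mol}
h_0=-\tfrac12\Delta-V,\qquad V(x)=\sum_j\frac{Z_j}{|x-x_j|},\qquad Z=\sum_jZ_j,
\end{equation}
with finitely many nuclei of charges $Z_j>0$. For real $N>0$ we study
\begin{equation}\label{eq.problem}
E(N)=\inf\{\E(\Gamma):\ \Gamma\in\D_q,\ \Gamma\le1,\ \Tr\Gamma=N\}.
\end{equation}
The functional of \cite{FLSS} is the molecular case with $p=1/2$. The spin-summed
matrices of the competitors in \eqref{eq.problem} form the set
\[
\K_N=\{\gamma\in\D:\ \gamma\le q,\ \Tr\gamma=N\}.
\]

\subsection{Main results}
We shall see that $E(N)>-\infty$ if and only if $1/5<p<4/5$. The following
theorem covers this entire range.

\medskip
\noindent\textbf{Main theorem.}
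\emph{Let $1/5<p<4/5$ and suppose that the infimum in \eqref{eq.problem} is
attained. Then the following hold.}
\begin{enumerate}
\item[(i)] \emph{$\E$ has exactly one minimizer $\gamma_*$ on $\K_N$, and every
minimizing sequence in $\K_N$ converges to $\gamma_*$ in trace norm.}
\item[(ii)] \emph{$\ker\gamma_*=\{0\}$. In particular, $\rho_{\gamma_*}>0$ a.e.}
\item[(iii)] \emph{The minimizers of \eqref{eq.problem} are precisely the operators
$\gamma_*\otimes S$, where $S\ge0$ is a $q\times q$ matrix with $\Tr S=1$ and
$\|\gamma_*\|\,\|S\|\le1$.}
\end{enumerate}
\emph{In the molecular case the infimum is attained whenever $N\le Z$.}
\medskip

Parts (i) and (ii) settle (a) and (b). They require no relation between $N$ and
$Z$, so they also apply to every negative ion that has a minimizer. By (ii), the
natural orbitals with nonzero occupation number form a basis of $\h$.

Question (c) is answered in Theorem~\ref{th.equation}. For the functional of
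\cite{FLSS}, every solution in $\K_N$ of the variational equation equals
$\gamma_*$, and its density is positive at \emph{every} point of $\R^3$.

\subsection{Related literature}
The concavity of $X_p$ is the theorem of Wigner and Yanase \cite{WY} for $p=1/2$,
and of Lieb \cite{Lieb73} in general. Its relevance to M\"uller's functionals was
noticed in \cite{FLSS}, where the existence statement of the main theorem is proved
for $p=1/2$. Later work on that case concerns the energy of heavy atoms
\cite{Sied09}, the maximal excess charge \cite{FNV}, and a criterion for the
stability of molecules \cite{Goto}. Recently Frank, Meng, Nam and Siedentop
\cite{FMNS} studied the asymptotics of the nonzero eigenvalues of minimizers. For
the homogeneous electron gas, where the density matrix is a function of the
momentum, Siedentop \cite{Sied26} shows that the occupation is positive almost
everywhere. To our knowledge, (a)--(c) have remained unanswered in the literature
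for atoms and molecules.

Several of our tools have precedents. Perron--Frobenius arguments in the cone of
nonnegative operators go back to Gross \cite{Gross}; they were applied to the
Hubbard model by Lieb \cite{Lieb89}, and related positivity arguments appear in
\cite{BLS}. For matrices, the cases of equality in Lieb's theorem were determined
by Jen\v cov\'a and Ruskai \cite{JR}, in the line of Petz's work on sufficiency
\cite{Petz86}. We prove the infinite-dimensional statement that we need from a
variational formula of the type used by Kosaki \cite{Kosaki}. For scalar sublinear
equations, Klimsiak \cite[proof of Theorem~7.3]{Klimsiak} obtains strict
positivity by showing that a concave function of the solution is supermedian and
then using irreducibility. We use an operator version of this technique.

\subsection{Proof strategy}
We call a bounded operator $K\ge0$ supermedian for a self-adjoint operator $h$ if
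\[
e^{-th}Ke^{-th}\le K,\qquad t\ge0 .
\]
The null space of such an operator reduces $h$. We construct a minimizer $\gamma$
for which $\gamma^\beta$, with $\beta=\min\{p,1-p\}$, is supermedian. The operator
$h$ is the mean-field Hamiltonian without exchange, corrected by the Lagrange
multipliers of the constraints. The inequality comes from an identity for
L\"owner matrices. We apply it to finite-dimensional approximations and pass to
the limit in the semigroup, so the unbounded exchange operator never has to be defined.

The infinite slope of $t\mapsto t^p$ at zero forces $\ker\gamma$ to be invariant
under all $e_k$ as well. Since $H^1(\R^3)$ is not stable under multiplication by a
nontrivial indicator function, $\gamma$ is injective.

Next we freeze the mean field and apply the positivity result a second time. This
shows that $\gamma$ cannot be split between two disjoint regions of space. For
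such an operator, equality in the concavity inequality for $X_p$ is possible only
in the directions $\gamma\otimes S$, which gives uniqueness.

\subsection{Organization of the paper}
Section~\ref{sec2} collects the properties of the exchange energy and identifies
the admissible range of $p$. Section~\ref{sec3} deals with supermedian operators,
and Section~\ref{sec4} with the case of equality in the concavity inequality.
Strict positivity is proved in Section~\ref{sec5}, uniqueness in
Section~\ref{sec6}, and existence in Section~\ref{sec7}. The last section treats
the variational equation for $p=1/2$.

\section{Preliminaries}
\label{sec2}

We write $\|\cdot\|_r$ for the Schatten norms, $\|\cdot\|$ for the norm of an
operator or a vector, and $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$. Traces involving
unbounded operators are understood in the sense of quadratic forms. For $0<r<1$
we put $c_r=\pi^{-1}\sin(\pi r)$, so that
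\begin{equation}\label{eq.power}
a^r=c_r\int_0^\infty\frac{a}{a+s}\,s^{r-1}\,ds,\qquad a\ge0 .
\end{equation}
For nonnegative trace-class operators let $Q(A,B)=\Tr(A^pB^{1-p})$, and for
nonnegative integrable functions let $Q(f,g)=\int f^pg^{1-p}$. We need the
following known facts.

\begin{proposition}\label{prop.Q}
\begin{enumerate}
\item[(i)] $0\le Q(A,B)\le(\Tr A)^p(\Tr B)^{1-p}$, and $Q$ is continuous in trace norm.
\item[(ii)] Let $\mathcal C$ be a completely positive, trace-preserving map from
the trace class of a Hilbert space into the trace class of another one, or into
$L^1(\R^3)$. Then $Q(A,B)\le Q(\mathcal CA,\mathcal CB)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (i) follows from H\"older's inequality and the estimate
$\|A^r-B^r\|_{1/r}\le\|A-B\|_1^r$ for $0<r<1$; see \cite{Ando}. Part (ii) is the
monotonicity form of Lieb's concavity theorem; see \cite{Uhlmann,Petz85}.
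\end{proof}

Let $\tau_z$ be the translation by $z$, and let $n_\Gamma\in L^1(\R^3)$ be the
momentum density of $\Gamma$. Thus $\int n_\Gamma=\Tr\Gamma$ and
$\int|\xi|^2n_\Gamma=T(\Gamma)$.

\begin{corollary}\label{cor.F}
Let $\Gamma,\Gamma'\in\D_q$, $\gamma\in\D$ and $k\in\R^3$.
\begin{enumerate}
\item[(i)] $F_k(\Gamma)\le F_k(\widehat\Gamma)$, and
$F_k(\gamma\otimes S)=F_k(\gamma)\Tr S$ for $S\ge0$.
\item[(ii)] $F_k(\Gamma)+F_k(\Gamma')\le F_k(\Gamma+\Gamma')$.
\item[(iii)] If the real functions $\eta_j$ satisfy $\sum_j\eta_j^2=1$, then
$F_k(\gamma)\le\sum_jF_k(\eta_j\gamma\eta_j)$.
\item[(iv)] If $\bar\gamma$ is the average of $e_l\tau_z\gamma\tau_z^*e_l^*$ with
respect to a probability measure in $(l,z)$, then $F_k(\gamma)\le F_k(\bar\gamma)$.
\item[(v)] $F_k(\Gamma)\le\int n_\Gamma(\xi)^pn_\Gamma(\xi-k)^{1-p}\,d\xi$.
\end{enumerate}
\end{corollary}

\begin{proof}
The identity in (i) is immediate. For the inequalities, write
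$F_k(\Gamma)=Q(\Gamma,e_k\Gamma e_k^*)$ and use Proposition~\ref{prop.Q}(ii). In
(i)--(iv) we take for $\mathcal C$, respectively, the partial trace, the sum of the
diagonal blocks (applied to $\Gamma\oplus\Gamma'$), the map
$\gamma\mapsto\bigoplus_j\eta_j\gamma\eta_j$, and the averaging map. Each of them
commutes with conjugation by $e_k$. In (v) we take $\mathcal C\Gamma=n_\Gamma$.
\end{proof}

By (ii) and homogeneity, $X_p$ is concave, so $\E$ is convex. By (i),
\begin{equation}\label{eq.spin}
\E(\Gamma)\ge\E(\widehat\Gamma),\qquad
\E(\gamma\otimes S)=\E(\gamma)\quad\text{if }\Tr S=1 .
\end{equation}
Hence $E(N)=\inf_{\K_N}\E$. If $\Gamma$ minimizes \eqref{eq.problem}, then
$\widehat\Gamma$ minimizes $\E$ on $\K_N$. Conversely, if $\gamma$ minimizes $\E$
on $\K_N$, then $\gamma\otimes q^{-1}I$ minimizes \eqref{eq.problem}.

\begin{lemma}\label{lm.range}
\begin{enumerate}
\item[(i)] If $1/5<p<4/5$, there are $C,\delta>0$ such that
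\[
\int_{|k|>L}F_k(\Gamma)\,d\omega(k)\le CL^{-\delta}\bigl(T(\Gamma)+\Tr\Gamma\bigr),
\qquad L\ge1,\ \Gamma\in\D_q .
\]
\item[(ii)] If $p\le1/5$ or $p\ge4/5$, then for every $N>0$ there is
$\gamma\in\K_N$ with $X_p(\gamma)=\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Put $n=n_\Gamma$ and $m=\langle\xi\rangle^2n$. By Corollary~\ref{cor.F}(v), the
integral over $L<|k|\le2L$ is at most
\[
L^{-2}\iint_{L<|\xi-\xi'|\le2L}n(\xi)^pn(\xi')^{1-p}\,d\xi\,d\xi' .
\]
In this region $|\xi|\ge L/2$ or $|\xi'|\ge L/2$. Consider the part where
$|\xi|\ge L/2$, and set $M(\xi')=\int_{|\xi-\xi'|\le2L}m(\xi)\,d\xi$. H\"older's
inequality, first in $\xi$ and then in $\xi'$, bounds this part by
\[
CL^{1-5p}\int M^pn^{1-p}
\le CL^{1-5p}\Bigl(\int M(\xi')\langle\xi'\rangle^{-2(1-p)/p}\,d\xi'\Bigr)^p
\Bigl(\int m\Bigr)^{1-p}.
\]
The weight is radially decreasing. By Fubini's theorem, the first integral on the
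right is therefore at most
$\int m\cdot\int_{|\xi|\le2L}\langle\xi\rangle^{-2(1-p)/p}\,d\xi$. This gives the bound
\[
CL^{1-5p+(5p-2)_+}\log(2L)\int m=CL^{\max\{1-5p,-1\}}\log(2L)\int m .
\]
The part where $|\xi'|\ge L/2$ satisfies the same bound with $1-p$ in place of $p$.
Both exponents are negative, and we sum over dyadic shells.

(ii) Since $X_p=X_{1-p}$, we may assume $p\le1/5$. Let the Fourier transform of
$\psi$ be the indicator of $[0,1]^3$. The functions $\psi_l=e_l\psi$,
$l\in\mathbb Z^3$, are orthonormal. Choose $a_l\in(0,q]$ with $\sum a_l=N$ and
$a_l=|l|^{-5}(\log|l|)^{-2}$ for large $|l|$. Then
$\gamma=\sum a_l|\psi_l\rangle\langle\psi_l|$ belongs to $\K_N$. On the unit cube
centred at $l$ we have $|\langle\psi_l,e_k\psi_0\rangle|\ge1/8$, and hence
$F_k(\gamma)\ge a_l^pa_0^{1-p}/64$. It follows that
$X_p(\gamma)\ge c\sum_la_l^p\langle l\rangle^{-2}=\infty$.
\end{proof}

\begin{hypothesis}\label{hyp}
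From now on $1/5<p<4/5$, $\beta=\min\{p,1-p\}$ and $X=X_p$. The operator $h_0$ is
self-adjoint and bounded below, with form domain $H^1(\R^3)$.
\end{hypothesis}

Since $F_k(\Gamma)\le\Tr\Gamma$, Lemma~\ref{lm.range}(i) gives
$X(\Gamma)\le\epsilon T(\Gamma)+C_\epsilon\Tr\Gamma$ for every $\epsilon>0$. By the
closed graph theorem, the form norm of $h_0$ is equivalent to the $H^1$ norm.
Therefore
\begin{equation}\label{eq.coercive}
\E(\Gamma)\ge cT(\Gamma)-C\Tr\Gamma
\end{equation}
with $c>0$, and $E(N)$ is finite. For $\gamma\in\D$ we put
$v_\gamma=\rho_\gamma*|x|^{-1}$. The Sobolev inequality gives
$\|\rho_\gamma\|_{L^3}\le CT(\gamma)$, so $v_\gamma$ is bounded.

\begin{lemma}\label{lm.compact}
Let $(\gamma_n)\subset\D$ satisfy $\sup_n(T(\gamma_n)+\Tr\gamma_n)<\infty$.
\begin{enumerate}
\item[(i)] There is $\gamma\in\D$ such that, along a subsequence,
$\eta\gamma_n\eta\to\eta\gamma\eta$ in trace norm for every bounded real function
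$\eta$ with compact support. If $\Tr\gamma_n\to\Tr\gamma$, then
$\gamma_n\to\gamma$ in trace norm.
\item[(ii)] If $\gamma_n\to\gamma$ in trace norm, then $X(\gamma_n)\to X(\gamma)$,
$v_{\gamma_n}\to v_\gamma$ uniformly, and $\E(\gamma)\le\liminf_n\E(\gamma_n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A subsequence of $(1-\Delta)^{1/2}\gamma_n(1-\Delta)^{1/2}$ converges weakly$^*$ in
the trace class. Multiplication on both sides by compact operators turns this into
convergence in trace norm, and $\eta(1-\Delta)^{-1/2}$ is compact. If the traces
converge, the densities are tight. For the indicator $\eta$ of a ball we have
\[
\|\gamma_n-\eta\gamma_n\eta\|_1^2\le4\Tr\gamma_n\int(1-\eta)\rho_{\gamma_n},
\]
and (i) follows.

In (ii), the convergence of $X$ follows from Proposition~\ref{prop.Q}(i), dominated
convergence on $\{|k|\le L\}$, and Lemma~\ref{lm.range}(i). The densities converge
in $L^1$ and are bounded in $L^3$, so $v_{\gamma_n}\to v_\gamma$ uniformly and
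$D(\rho_{\gamma_n})\to D(\rho_\gamma)$. Finally, $\Tr(h_0\gamma)$ is lower
semicontinuous because $h_0$ is bounded below.
\end{proof}

The next lemma contains the uniqueness of the density observed in \cite{FLSS}.

\begin{lemma}\label{lm.minseq}
Suppose that $\E$ has a minimizer on $\K_N$. Then all minimizers have the same
density, and every minimizing sequence has a subsequence that converges in trace
norm to a minimizer.
\end{lemma}

\begin{proof}
Let $\gamma_0$ be a minimizer and $\gamma\in\K_N$. Since $X$ is concave and $D$ is
quadratic,
\[
E(N)\le\E\Bigl(\frac{\gamma+\gamma_0}2\Bigr)
\le\frac{\E(\gamma)+E(N)}2-\frac14D(\rho_\gamma-\rho_{\gamma_0}).
\]
As $D$ is positive definite, this proves the first assertion. It also shows that
$\rho_{\gamma_n}\to\rho_{\gamma_0}$ in the sense of distributions along any
minimizing sequence. By \eqref{eq.coercive}, Lemma~\ref{lm.compact}(i) applies. The
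limit has density $\rho_{\gamma_0}$, hence trace $N$. So the convergence is in
trace norm, and the limit is a minimizer by Lemma~\ref{lm.compact}(ii).
\end{proof}

\section{Supermedian operators}
\label{sec3}

\begin{definition}
Let $h$ be self-adjoint and bounded below. A bounded operator $K\ge0$ is
\emph{supermedian for $h$} if $e^{-th}Ke^{-th}\le K$ for all $t\ge0$.
\end{definition}

The following lemma takes the place of the strong maximum principle.

\begin{lemma}\label{lm.irreducible}
Let $h$ be a self-adjoint operator on $\h$, bounded below, with form domain
$H^1(\R^3)$. Let $K\ne0$ be supermedian for $h$, and suppose that $\ker K$ is
invariant under every $e_k$. Then $\ker K=\{0\}$.
\end{lemma}

\begin{proof}
The orthogonal projection onto $\ker K$ commutes with every $e_k$. It is therefore
a multiplication operator, that is, it equals $\mathbf 1_\Omega$ for a measurable
set $\Omega$. For $f\in\ker K$ we have
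\[
\|K^{1/2}e^{-th}f\|^2\le\langle f,Kf\rangle=0 .
\]
Thus $\ker K$ is invariant under the self-adjoint operators $e^{-th}$, and
$\mathbf 1_\Omega$ commutes with them. Consequently $\mathbf 1_\Omega$ maps the
form domain $H^1(\R^3)$ into itself, and so
$\mathbf 1_\Omega\in H^1_{\rm loc}(\R^3)$. The gradient of a Sobolev function
vanishes a.e. on each level set. Hence $\mathbf 1_\Omega$ is constant, and it is
zero because $K\neq0$.
\end{proof}

We now give the matrix inequality that produces supermedian operators. Let
$\gamma$ be a positive definite matrix with eigenvalues $a_i$. For $0\le r\le1$,
let $\mathcal L_r$ be the derivative of the map $A\mapsto A^r$ at $\gamma$. In an
eigenbasis of $\gamma$,
\[
\mathcal L_r(K)_{ij}=\frac{a_i^r-a_j^r}{a_i-a_j}\,K_{ij},
\]
where the quotient means $ra_i^{r-1}$ if $a_i=a_j$. Thus $\mathcal L_0=0$ and
$\mathcal L_1$ is the identity, while for $0<r<1$ formula \eqref{eq.power} gives
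\begin{equation}\label{eq.L}
\mathcal L_r(K)=c_r\int_0^\infty(\gamma+s)^{-1}K(\gamma+s)^{-1}s^r\,ds .
\end{equation}
Each $\mathcal L_r$ is symmetric for the trace pairing and maps nonnegative
matrices to nonnegative matrices.

\begin{lemma}\label{lm.loewner}
If $K\ge0$ and $\beta\le r\le1-\beta$, then
$\gamma^\beta\mathcal L_r(K)+\mathcal L_r(K)\gamma^\beta\ge0$.
\end{lemma}

\begin{proof}
For $a,b>0$,
\[
(a^\beta+b^\beta)(a^r-b^r)
=(a^{r+\beta}-b^{r+\beta})+a^\beta b^\beta(a^{r-\beta}-b^{r-\beta}).
\]
Hence the matrix in question equals
$\mathcal L_{r+\beta}(K)+\gamma^\beta\mathcal L_{r-\beta}(K)\gamma^\beta$. Both
terms are nonnegative, because $r\pm\beta\in[0,1]$.
\end{proof}

\section{The case of equality in the concavity inequality}
\label{sec4}

For matrices, the following lemma is contained in \cite{JR}.

\begin{lemma}\label{lm.equality}
Let $\Gamma_1,\Gamma_2\in\D_q$ be injective and suppose that
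$X(\Gamma_1+\Gamma_2)=X(\Gamma_1)+X(\Gamma_2)$. Then
\[
\Gamma_1^{it}e_k\Gamma_1^{-it}=\Gamma_2^{it}e_k\Gamma_2^{-it},
\qquad t\in\R,\ k\in\R^3 .
\]
\end{lemma}

\begin{proof}
By Corollary~\ref{cor.F}(ii) and continuity in $k$, we have
$F_k(\Gamma_1+\Gamma_2)=F_k(\Gamma_1)+F_k(\Gamma_2)$ for every $k$. Fix $k$ and
write $B=e_k$.

\textbf{Step 1. A variational formula.}
Let $\Gamma\in\D_q$ be injective, with eigenvalues $a_i>0$. Matrix elements are
taken in an eigenbasis of $\Gamma$. For $s>0$ and a bounded operator $Y$, set
\[
J_s(\Gamma,Y)=s^{-1}\|\Gamma^{1/2}Y\|_2^2+\|(B-Y)\Gamma^{1/2}\|_2^2 .
\]
This expression is additive in $\Gamma$. Completing the square in each matrix
element gives
\begin{equation}\label{eq.square}
J_s(\Gamma,Y)=\sum_{i,j}\frac{a_ia_j}{a_i+sa_j}|B_{ij}|^2
+\sum_{i,j}\Bigl(\frac{a_i}s+a_j\Bigr)
\Bigl|Y_{ij}-\frac{sa_j}{a_i+sa_j}B_{ij}\Bigr|^2 .
\end{equation}
The second sum is finite for $Y=0$. It can therefore be made arbitrarily small by
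a matrix $Y$ with finitely many nonzero entries. So the first sum equals
$I_s(\Gamma):=\inf_YJ_s(\Gamma,Y)$, and \eqref{eq.power} yields
\[
F_k(\Gamma)=\sum_{i,j}a_i^pa_j^{1-p}|B_{ij}|^2
=c_p\int_0^\infty I_s(\Gamma)\,s^{p-1}\,ds .
\]
For a bounded function $g$ on $(0,\infty)$, let $M_\Gamma(g)$ be the
Hilbert--Schmidt operator with entries $g(a_i/a_j)B_{ij}a_j^{1/2}$. Put
$g_s(x)=s/(x+s)$. By \eqref{eq.square}, every minimizing sequence for $I_s(\Gamma)$
satisfies
\begin{equation}\label{eq.Ylimit}
\|Y_n\Gamma^{1/2}-M_\Gamma(g_s)\|_2\to0 .
\end{equation}

\textbf{Step 2. Comparison of minimizing sequences.}
Now let $\Gamma=\Gamma_1+\Gamma_2$. We have
$I_s(\Gamma)\ge I_s(\Gamma_1)+I_s(\Gamma_2)$, both sides are continuous in $s$, and
their integrals against $s^{p-1}\,ds$ agree. So equality holds for every $s$.
Consequently, a minimizing sequence for $I_s(\Gamma)$ is also minimizing for
$I_s(\Gamma_1)$. Since $\Gamma_1\le\Gamma$, there is a contraction $A$ with
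$\Gamma_1^{1/2}=\Gamma^{1/2}A$. Applying \eqref{eq.Ylimit} to both $\Gamma$ and
$\Gamma_1$, we obtain
\begin{equation}\label{eq.M}
M_\Gamma(g)A=M_{\Gamma_1}(g)
\end{equation}
for $g=g_s$, $s>0$.

When paired with a Hilbert--Schmidt operator, each side of \eqref{eq.M} becomes the
integral of $g$ against a finite complex measure on $(0,\infty)$. Such a measure is
determined by its Stieltjes transform. Hence \eqref{eq.M} also holds for
$g(x)=x^{it}$, which means that
\[
\Gamma^{it}B\Gamma^{-it}\,\Gamma_1^{1/2}
=\Gamma_1^{it}B\Gamma_1^{-it}\,\Gamma_1^{1/2}.
\]
The range of $\Gamma_1^{1/2}$ is dense, so
$\Gamma^{it}B\Gamma^{-it}=\Gamma_1^{it}B\Gamma_1^{-it}$. The same argument applies
to $\Gamma_2$.
\end{proof}

\begin{definition}
An operator $\gamma\in\D$ is \emph{indecomposable} if it commutes with
$\mathbf 1_\Omega$ only when $\Omega$ or $\R^3\setminus\Omega$ is a null set.
\end{definition}

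\begin{proposition}\label{prop.rigid}
Let $\gamma\in\D$ be injective and indecomposable, and let
$\Gamma_1=\gamma\otimes q^{-1}I$. If $\Gamma_2\in\D_q$ is injective and
$X(\Gamma_1+\Gamma_2)=X(\Gamma_1)+X(\Gamma_2)$, then $\Gamma_2=\gamma\otimes S$
for a positive definite matrix $S$.
\end{proposition}

\begin{proof}
Set $B_{k,s}=\gamma^{is}e_k\gamma^{-is}$. Let $\mathcal M$ be the von Neumann
algebra of bounded operators on $\h$ that commute with all $B_{k,s}$. Its elements
commute with every $e_k$, so they are multiplication operators, and $\mathcal M$ is
commutative. Moreover, $\mathcal M$ is invariant under conjugation by $\gamma^{it}$.

Let $P\in\mathcal M$ be a projection. Then $P$ commutes with
$\gamma^{it}P\gamma^{-it}$. In an eigenbasis of $\gamma$, with eigenvalues $a_j$,
this gives
\[
0=\Tr\bigl(\gamma\,[\gamma^{it}P\gamma^{-it},P]\bigr)
=\sum_{j,l}(a_j-a_l)\,|P_{jl}|^2\,(a_j/a_l)^{it},\qquad t\in\R .
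\]
The series converges absolutely. By uniqueness of the Fourier transform of a finite
measure, the coefficients belonging to any fixed value of $a_j/a_l$ add up to zero.
They all have the same sign, so $P_{jl}=0$ whenever $a_j\ne a_l$. Thus the
indicator function $P$ commutes with $\gamma$, and $P\in\{0,1\}$. We conclude that
$\mathcal M$ consists of scalars.

By Lemma~\ref{lm.equality}, $\Gamma_2^{is}e_k\Gamma_2^{-is}=B_{k,s}\otimes I$ for
all $k$ and $s$. Hence
\[
\Gamma_2^{it}(B_{k,s}\otimes I)\Gamma_2^{-it}=B_{k,s+t}\otimes I ,
\]
and $(\gamma^{-it}\otimes I)\Gamma_2^{it}$ commutes with every $B_{k,s}\otimes I$.
Regarded as a $q\times q$ matrix of operators on $\h$, it has entries in
$\mathcal M$. Therefore $\Gamma_2^{it}=\gamma^{it}\otimes U_t$ with unitary
matrices $U_t$. These form a continuous group, so $U_t=S^{it}$ for a positive
definite $S$, and $\Gamma_2=\gamma\otimes S$.
\end{proof}

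\section{Main result: strict positivity}
\label{sec5}

\begin{theorem}\label{th.positive}
Suppose that $\E$ has a minimizer on $\K_N$. Then there are a minimizer $\gamma$, a
number $\mu\in\R$, and a finite-rank operator $\Lambda\ge0$ with
$\Lambda\gamma=q\Lambda$, such that
\[
h=h_0+v_\gamma+\Lambda-\mu
\]
has the following properties.
\begin{enumerate}
\item[(i)] $\Tr(h\sigma)\ge X(\sigma)$ for every $\sigma\in\D$, with equality for
$\sigma=\gamma$.
\item[(ii)] $\gamma^\beta$ is supermedian for $h$.
\end{enumerate}
Moreover, $\ker\gamma=\{0\}$, and the density of every minimizer is positive a.e.
\end{theorem}

\begin{proof}
\textbf{Step 1. Finite-dimensional problems.}
Let $\gamma_0$ be a minimizer. Choose increasing finite-dimensional subspaces
$\h_n\subset H^1(\R^3)$ whose union is dense in $H^1(\R^3)$ and contains the range
of every finite spectral truncation of $\gamma_0$. Let $P_n$ be the orthogonal
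projection of $\h$ onto $\h_n$ and let $d_n=\dim\h_n$. We may assume that $qd_1>N$.
Put
\[
\K_{N,n}=\{\sigma\in\K_N:\sigma=P_n\sigma P_n\}.
\]
We can truncate $\gamma_0$ and restore its trace by a convex combination with
$qP_1$. This shows that $\min_{\K_{N,n}}\E\to E(N)$.

Let $\gamma_n$ minimize $\E(\sigma)-\epsilon_n\log\det\sigma$ on $\K_{N,n}$, where
$\epsilon_n>0$ and the determinant is taken on $\h_n$. Then $\gamma_n$ is
invertible on $\h_n$. Invertible elements are dense in $\K_{N,n}$, and $\log\det$
is bounded above there. So we can take $\epsilon_n$ small enough that
\[
\epsilon_nd_n\le\frac1n,\qquad \E(\gamma_n)\le\min_{\K_{N,n}}\E+\frac1n .
\]
By Lemma~\ref{lm.minseq} we may assume that $\gamma_n$ converges in trace norm to a
minimizer $\gamma$. The sequence $T(\gamma_n)$ is bounded by \eqref{eq.coercive}.

For an operator $K$ on $\h_n$, put
\[
\mathcal W_n(K)=\int P_ne_kKe_k^*P_n\,d\omega(k).
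\]
The integral converges because $X(P_n)<\infty$. The map $\mathcal W_n$ preserves
nonnegativity, and it is symmetric for the trace pairing because $\omega$ is even.
For $\sigma\ge0$ on $\h_n$ we have
$X(\sigma)=\Tr(\sigma^p\mathcal W_n(\sigma^{1-p}))$. The gradient of $X$ at
$\gamma_n$ is therefore
\begin{equation}\label{eq.gradient}
G_n=\mathcal L_p\bigl(\mathcal W_n(\gamma_n^{1-p})\bigr)
+\mathcal L_{1-p}\bigl(\mathcal W_n(\gamma_n^{p})\bigr)\ge0,
\end{equation}
where the maps $\mathcal L_r$ are taken at $\gamma_n$.

The point $(N/d_n)P_n$ satisfies the constraint $\sigma\le q$ strictly. By the
Kuhn--Tucker theorem, there are $\mu_n\in\R$ and $\Lambda_n\ge0$ on $\h_n$, with
$\Lambda_n\gamma_n=q\Lambda_n$, such that
\begin{equation}\label{eq.KT}
h_n=G_n+\epsilon_n\gamma_n^{-1}\quad\text{on }\h_n .
\end{equation}
Here $h_n$ is the operator on $\h_n$ obtained by restricting the quadratic form of
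$h_0+v_{\gamma_n}+\Lambda_n-\mu_n$.

\textbf{Step 2. The multipliers and the proof of (i).}
Since $X$ is concave and homogeneous of degree one, $X(\sigma)\le\Tr(G_n\sigma)$
for all $\sigma\ge0$ on $\h_n$, with equality at $\gamma_n$. Hence
\begin{equation}\label{eq.dual}
\Tr(h_n\sigma)\ge X(\sigma),\qquad
\Tr(h_n\gamma_n)=X(\gamma_n)+\epsilon_nd_n .
\end{equation}
The second relation shows that $q\Tr\Lambda_n-N\mu_n$ is bounded. The rank of
$\Lambda_n$ is at most $N/q<d_1$, so $\h_1\cap\ker\Lambda_n$ contains a unit
vector. Testing $h_n\ge0$ on this vector shows that $\mu_n$ is bounded above. As
$\Tr\Lambda_n\ge0$, both $\mu_n$ and $\Tr\Lambda_n$ are bounded.

Along a subsequence, $\mu_n\to\mu$ and $\Lambda_n\to\Lambda$ weakly$^*$. Since
$\Lambda_n=q^{-2}\gamma_n\Lambda_n\gamma_n$ and $\gamma_n$ converges in norm to the
compact operator $\gamma$, the convergence of $\Lambda_n$ holds in norm. Thus
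$\Lambda\ge0$ and $\Lambda\gamma=q\Lambda$, and $\Lambda$ has finite rank. By
Lemma~\ref{lm.compact}(ii), $h_n$ differs from the restriction of the form of $h$
to $\h_n$ by an operator whose norm tends to zero.

Letting $n\to\infty$ in \eqref{eq.dual}, we get $\Tr(h\sigma)\ge X(\sigma)$ for
every $\sigma\ge0$ on any of the spaces $\h_n$. This extends to all $\sigma\in\D$:
truncate $\sigma$, approximate its eigenfunctions in $H^1$, and use
Lemma~\ref{lm.compact}(ii). In particular $h\ge0$. By lower semicontinuity and
\eqref{eq.dual},
\[
\Tr(h\gamma)\le\liminf_{n\to\infty}\Tr(h_n\gamma_n)=X(\gamma),
\]
which completes the proof of (i).

\textbf{Step 3. Proof of (ii).}
Apply Lemma~\ref{lm.loewner} to the two terms in \eqref{eq.gradient}, with $r=p$
and $r=1-p$. Together with \eqref{eq.KT}, this gives
\[
h_n\gamma_n^\beta+\gamma_n^\beta h_n\ge0 .
\]
So the derivative of $t\mapsto e^{-th_n}\gamma_n^\beta e^{-th_n}$ is nonpositive, and
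\begin{equation}\label{eq.supern}
e^{-th_n}\gamma_n^\beta e^{-th_n}\le\gamma_n^\beta\quad\text{on }\h_n .
\end{equation}
By Step 2 and the convergence of Galerkin approximations (C\'ea's lemma),
$(h_n+1)^{-1}P_n\to(h+1)^{-1}$ strongly. For $t>0$ the function
$x\mapsto e^{-t(1/x-1)}$ extends continuously to $[0,1]$, with value zero at the
origin. Hence $e^{-th_n}P_n\to e^{-th}$ strongly. Since
$\gamma_n^\beta\to\gamma^\beta$ in norm, (ii) follows from \eqref{eq.supern}.

\textbf{Step 4. Injectivity.}
For $g\in\h$, set
\[
w(g)=\int\|\gamma^{(1-p)/2}e_k^*g\|^2\,d\omega(k)\in[0,\infty].
\]
By Fatou's lemma, $w$ is lower semicontinuous on $\h$. Let $f\in\bigcup_n\h_n$. For
large $n$, \eqref{eq.KT}, \eqref{eq.gradient} and \eqref{eq.L} give
\[
\langle f,h_nf\rangle\ge c_p\int_0^\infty\!\!\int
\|\gamma_n^{(1-p)/2}e_k^*(\gamma_n+s)^{-1}f\|^2\,d\omega(k)\,s^p\,ds .
\]
Another application of Fatou's lemma yields
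\[
c_p\int_0^\infty w\bigl(s(\gamma+s)^{-1}f\bigr)\,s^{p-2}\,ds
\le\langle f,hf\rangle<\infty .
\]
The function $s^{p-2}$ is not integrable at zero, so
$\liminf_{s\to0}w(s(\gamma+s)^{-1}f)=0$. As $s\to0$, the vector $s(\gamma+s)^{-1}f$
converges to $\Pi f$, where $\Pi$ is the projection onto $\ker\gamma$. Hence
$w(\Pi f)=0$. By continuity in $k$, this means that $e_k^*\Pi f\in\ker\gamma$ for
every $k$. The vectors $\Pi f$ are dense in $\ker\gamma$, so $\ker\gamma$ is
invariant under every $e_k$.

Since $\ker\gamma^\beta=\ker\gamma$, part (ii) and Lemma~\ref{lm.irreducible} show
that $\gamma$ is injective. If $\rho_\gamma=0$ on a set $\Omega$, then
$L^2(\Omega)\subset\ker\gamma$, so $\Omega$ is a null set. By
Lemma~\ref{lm.minseq}, every minimizer has density $\rho_\gamma$.
\end{proof}

\section{Main result: uniqueness}
\label{sec6}

The proof of the next lemma uses Theorem~\ref{th.positive} for a nonlocal one-body
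operator, even if the original problem is molecular.

\begin{lemma}\label{lm.indec}
The minimizer $\gamma$ in Theorem~\ref{th.positive} is indecomposable.
\end{lemma}

\begin{proof}
Suppose that $\gamma$ commutes with $\mathbf 1_\Omega$, where $\Omega$ has positive
measure. Put $\gamma'=\mathbf 1_\Omega\gamma$ and $\gamma''=\gamma-\gamma'$. Both
operators lie between $0$ and $\gamma$, so they belong to $\D$. Since $\gamma$ is
injective, $N':=\Tr\gamma'>0$. Every $e_k$ commutes with $\mathbf 1_\Omega$, so
$X(\gamma)=X(\gamma')+X(\gamma'')$. Theorem~\ref{th.positive}(i) now forces
$\Tr(h\gamma')=X(\gamma')$. It follows that $\gamma'$ minimizes the nonnegative
functional
\[
\sigma\longmapsto\Tr(h\sigma)-X(\sigma)+D(\rho_\sigma-\rho_{\gamma'})
\]
on $\K_{N'}$. Up to an additive constant, this is the functional $\E$ with $h_0$
replaced by $h-v_{\gamma'}$. The latter operator is a bounded perturbation of
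$h_0$, so it satisfies Hypothesis~\ref{hyp}. Applying Theorem~\ref{th.positive} to
the new problem, we find that $\rho_{\gamma'}>0$ a.e. Since $\rho_{\gamma'}$
vanishes outside $\Omega$, the complement of $\Omega$ is a null set.
\end{proof}

\begin{theorem}\label{th.unique}
If the infimum in \eqref{eq.problem} is attained, then assertions
\textup{(i)--(iii)} of the main theorem hold.
\end{theorem}

\begin{proof}
By \eqref{eq.spin}, $\E$ has a minimizer on $\K_N$. Let $\gamma_*$ be the one given
by Theorem~\ref{th.positive}. It is injective, and it is indecomposable by
Lemma~\ref{lm.indec}.

Let $\Gamma$ be any minimizer of \eqref{eq.problem}, and set
\[
\Gamma_1=\gamma_*\otimes q^{-1}I,\qquad \Gamma_2=\tfrac12(\Gamma_1+\Gamma).
\]
These operators are injective. By \eqref{eq.spin} and convexity, they and their
midpoint minimize \eqref{eq.problem}. Since both $D$ and $-X$ are convex, equality
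must hold in the midpoint inequality for $X$, that is,
$X(\Gamma_1+\Gamma_2)=X(\Gamma_1)+X(\Gamma_2)$. Proposition~\ref{prop.rigid} shows
that $\Gamma_2$ is the tensor product of $\gamma_*$ and a matrix. Hence
$\Gamma=2\Gamma_2-\Gamma_1=\gamma_*\otimes S$ for some matrix $S$.

For such an operator, the constraints in \eqref{eq.problem} are equivalent to
$S\ge0$, $\Tr S=1$ and $\|\gamma_*\|\,\|S\|\le1$. Conversely, every $S$ with these
properties gives a minimizer, by \eqref{eq.spin}. This proves (iii).

If $\gamma$ minimizes $\E$ on $\K_N$, we apply (iii) to $\gamma\otimes q^{-1}I$ and
take the partial trace. This gives $\gamma=\gamma_*$. The convergence of minimizing
sequences then follows from Lemma~\ref{lm.minseq}. Thus (i) holds, and (ii) is part
of Theorem~\ref{th.positive}.
\end{proof}

\begin{remark}
Let $q\ge2$. By (iii), the minimizer with spin is unique if and only if
$\|\gamma_*\|=q$, that is, if some natural orbital is fully occupied. This never
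happens when $N\le q$, because injectivity implies $\|\gamma_*\|<N$.
\end{remark}

\section{Existence for atoms and molecules}
\label{sec7}

The following theorem completes the proof of the main theorem. For $p=1/2$ it is
due to \cite{FLSS}, and we follow that paper in subtracting the self-energy of the
electrons and relaxing the trace constraint. For general $p$ we have no explicit
formula for the self-energy, and we obtain trial states from
Corollary~\ref{cor.F}(iii) and (iv).

\begin{theorem}\label{th.exist}
In the molecular case \eqref{eq.mol}, $\E$ has a minimizer on $\K_N$ for every
$0<N\le Z$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lm.range}(i), the number
\[
\varepsilon_p=\sup\bigl\{X(\sigma)-\tfrac12T(\sigma):\ \sigma\in\D,\ \Tr\sigma=1\bigr\}
\]
is finite. Define
\[
\E_0(\sigma)=\tfrac12T(\sigma)-X(\sigma)+\varepsilon_p\Tr\sigma\ge0,
\qquad
\widetilde\E(\sigma)=\E(\sigma)+\varepsilon_p\Tr\sigma .
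\]
It is enough to show that $\widetilde\E$ attains its infimum on
$\{\gamma\in\D:\gamma\le q,\ \Tr\gamma\le N\}$ at an operator of trace $N$. Below,
$R\ge1$ is so large that $|x_j|\le R/2$ for all $j$, and constants do not depend on $R$.

\textbf{Step 1. The relaxed problem.}
Let $(\gamma_n)$ be a minimizing sequence, and let $\gamma$ be the limit given by
Lemma~\ref{lm.compact}(i). Then $\gamma\le q$ and $\Tr\gamma\le N$. Choose smooth
functions with $\eta_1^2+\eta_2^2=1$ and $|\nabla\eta_j|\le C/R$, such that
$\eta_1=1$ for $|x|\le R$ and $\eta_1=0$ for $|x|\ge2R$. The IMS localization
formula and Corollary~\ref{cor.F}(iii) give
\[
\widetilde\E(\gamma_n)
\ge\widetilde\E(\eta_1\gamma_n\eta_1)+\E_0(\eta_2\gamma_n\eta_2)-\frac CR
\ge\widetilde\E(\eta_1\gamma_n\eta_1)-\frac CR .
\]
We let $n\to\infty$ and then $R\to\infty$, using Lemma~\ref{lm.compact}(ii) each
time. This shows that $\gamma$ is a minimizer of the relaxed problem.

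\textbf{Step 2. A trial state.}
Choose $\sigma'\in\D$ with $\Tr\sigma'=1$ and $\E_0(\sigma')\le R^{-2}$. Take a
smooth partition $\sum_j\zeta_j^2=1$ with supports of diameter at most $R$ and with
$\sum_j|\nabla\zeta_j|^2\le CR^{-2}$. As in Step 1,
\[
\sum_j\E_0(\zeta_j\sigma'\zeta_j)\le CR^{-2},
\qquad
\sum_j\Tr(\zeta_j\sigma'\zeta_j)=1 .
\]
Normalizing and translating a suitable piece, we obtain $\sigma\in\D$ with
$\Tr\sigma=1$, $\E_0(\sigma)\le CR^{-2}$, and density supported in $\{|x|\le R\}$.

Let $\bar\sigma$ be the average of $e_l\tau_z\sigma\tau_z^*e_l^*$ for the uniform
distribution on the set
\[
|l|\le R^{-3/5},\qquad 2R\le|z|\le3R,
\]
whose volume is a constant multiple of $R^{6/5}$. Then
$T(\bar\sigma)\le T(\sigma)+R^{-6/5}$, and $X(\bar\sigma)\ge X(\sigma)$ by
Corollary~\ref{cor.F}(iv). Plancherel's theorem gives
$\iint|\langle f,e_l\tau_zg\rangle|^2\,dl\,dz=(2\pi)^3\|f\|^2\|g\|^2$. Consequently,
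\begin{equation}\label{eq.trial}
\E_0(\bar\sigma)\le CR^{-6/5},\qquad\|\bar\sigma\|\le CR^{-6/5}.
\end{equation}
Let $u(y)$ be the average of $|y+z|^{-1}$ over $2R\le|z|\le3R$. By Newton's theorem,
$u\le u(0)$ everywhere, with equality for $|y|\le2R$. Also $u(0)\ge1/(3R)$. Therefore
\begin{equation}\label{eq.newton}
\int(V-v_\gamma)\rho_{\bar\sigma}
=\int\Bigl(\sum_jZ_ju(x-x_j)-(\rho_\gamma*u)(x)\Bigr)\rho_\sigma(x)\,dx
\ge\frac{Z-\Tr\gamma}{3R}.
\end{equation}

\textbf{Step 3. The trace of the minimizer.}
Suppose that $\Tr\gamma<N$. For small $t>0$, the operator
\[
\gamma_t=\bigl(1-tq^{-1}\|\bar\sigma\|\bigr)\gamma+t\bar\sigma
\]
satisfies $0\le\gamma_t\le q$ and $\Tr\gamma_t\le N$. By Corollary~\ref{cor.F}(ii),
\eqref{eq.trial} and \eqref{eq.newton},
\[
\widetilde\E(\gamma_t)\le\widetilde\E(\gamma)
+t\Bigl(CR^{-6/5}-\frac{Z-\Tr\gamma}{3R}\Bigr)+t^2D(\rho_{\bar\sigma}).
\]
Since $\Tr\gamma<Z$, the coefficient of $t$ is negative for large $R$. This
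contradicts the minimality of $\gamma$.
\end{proof}

\section{The M\"uller equation and pointwise positivity}
\label{sec8}

In this section $p=1/2$ and $h_0$ is given by \eqref{eq.mol}. We identify
Hilbert--Schmidt operators on $\h$ with their kernels in $L^2(\R^6)$, and we let
$W$ be multiplication by $|x-y|^{-1}$. By Hardy's inequality, $W$ maps $H^1(\R^6)$
into $L^2(\R^6)$. If $K\in H^1(\R^6)$ and $K'\in L^2(\R^6)$ are nonnegative as
operators, then
\begin{equation}\label{eq.W}
\langle K',WK\rangle=2\int\Tr(K'e_kKe_k^*)\,d\omega(k).
\end{equation}
Indeed, insert the factor $e^{-\epsilon|k|^2}$ on the right and let $\epsilon\to0$.
The corresponding regularizations of $|x-y|^{-1}$ are dominated by $|x-y|^{-1}$,
and the right-hand side converges monotonically. In particular, $WK$ is a
nonnegative operator. Also
$X(\sigma)=\frac12\langle\sigma^{1/2},W\sigma^{1/2}\rangle$ for $\sigma\in\D$, so
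\eqref{eq.X} agrees with the definition in \cite{FLSS}.

\begin{definition}
Let $\gamma\in\K_N$, $\Phi=\gamma^{1/2}$ and $\varphi=V-v_\gamma$. We say that
$\gamma$ solves the \emph{M\"uller equation} if there are $\mu\in\R$ and a
finite-rank operator $\Lambda\ge0$, with $\Lambda\gamma=q\Lambda$, such that
\begin{equation}\label{eq.muller}
\Bigl(-\tfrac12\Delta_x-\tfrac12\Delta_y-\varphi(x)-\varphi(y)
-\frac1{|x-y|}-2\mu\Bigr)\Phi(x,y)=-2\sqrt q\,\Lambda(x,y)
\end{equation}
in the sense of distributions on $\R^6$.
\end{definition}

This is the spin-summed form of the equation in \cite[Section I\,D]{FLSS}. It is
proved in that paper that every minimizer satisfies it. We now prove the converse,
with no assumption on the density.

\begin{theorem}\label{th.equation}
If $\gamma\in\K_N$ solves the M\"uller equation, then $\gamma$ is the unique
minimizer of $\E$ on $\K_N$. Moreover, $\rho_\gamma$ has a continuous
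representative, and $\rho_\gamma(x)>0$ for every $x\in\R^3$.
\end{theorem}

\begin{proof}
\textbf{Step 1. Injectivity.}
Put $h=-\frac12\Delta-\varphi+\Lambda-\mu$. Let $\mathbb L$ be the self-adjoint
operator on $L^2(\R^6)$ defined by $e^{-t\mathbb L}K=e^{-th}Ke^{-th}$. Its domain is
$H^2(\R^6)$. Since $\Phi\in H^1(\R^6)$, Hardy's inequality and \eqref{eq.muller}
show that $\Phi\in H^2(\R^6)$. We have $\Lambda\Phi=\Phi\Lambda=\sqrt q\,\Lambda$,
so the equation reads $\mathbb L\Phi=W\Phi$. Hence
\begin{equation}\label{eq.duhamel}
\Phi=e^{-th}\Phi e^{-th}+\int_0^te^{-sh}(W\Phi)e^{-sh}\,ds .
\end{equation}
As $W\Phi\ge0$, the operator $\Phi$ is supermedian for $h$. If $f\in\ker\Phi$, then
\eqref{eq.duhamel} and continuity at $s=0$ give $\langle f,(W\Phi)f\rangle=0$. By
\eqref{eq.W}, $e_k^*f\in\ker\Phi$ for all $k$. Lemma~\ref{lm.irreducible} shows
that $\Phi$ is injective.

\textbf{Step 2. Minimality.}
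We claim that $\mathbb H=\mathbb L-W$ is nonnegative. For large $\lambda$ we have
$\mathbb H+\lambda>0$ and $\|W(\mathbb L+\lambda)^{-1}\|<1$, and so
\[
\mathbb S:=\lambda(\mathbb H+\lambda)^{-1}
=\lambda(\mathbb L+\lambda)^{-1}\sum_{n\ge0}\bigl(W(\mathbb L+\lambda)^{-1}\bigr)^n .
\]
Both $(\mathbb L+\lambda)^{-1}$ and $W$ preserve nonnegativity of operators, and
hence so does $\mathbb S$. Furthermore, $\mathbb S\Phi=\Phi$.

Let $K$ be a self-adjoint operator with finitely many nonzero entries in an
eigenbasis of $\Phi$. By Step 1, $-c\Phi\le K\le c\Phi$ for some $c$. Thus
$0\le\mathbb S^nK+c\Phi\le2c\Phi$ for all $n$, and $(\mathbb S^nK)$ is bounded in
$L^2(\R^6)$. Such operators $K$ span a dense subspace. By the spectral theorem,
$\mathbb S\le1$, which proves the claim.

For $\sigma\in\D$ we have
$\Tr(h\sigma)-X(\sigma)=\frac12\langle\sigma^{1/2},\mathbb H\sigma^{1/2}\rangle$,
and this vanishes for $\sigma=\gamma$. Expanding $D$ about $\rho_\gamma$, we obtain
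for $\sigma\in\K_N$
\[
\E(\sigma)-\E(\gamma)
=\tfrac12\langle\sigma^{1/2},\mathbb H\sigma^{1/2}\rangle
+\Tr\bigl(\Lambda(q-\sigma)\bigr)+D(\rho_\sigma-\rho_\gamma)\ge0 .
\]
So $\gamma$ is a minimizer, and it is the only one by Theorem~\ref{th.unique}.

\textbf{Step 3. Pointwise positivity.}
Let $\mathbb H_0$ be the Schr\"odinger operator on the left of \eqref{eq.muller}.
Its potential belongs to the Kato class on $\R^6$. By
\cite[Sections B.1 and B.3]{Simon}, $e^{-t\mathbb H_0}$ maps $L^2$ and $L^\infty$
into the bounded continuous functions for $t>0$, and it is uniformly bounded on
$L^\infty$ for $t\le1$. The range of $\Lambda$ lies in the range of $\Phi$, hence
in $H^2(\R^3)\subset L^\infty(\R^3)$. So the kernel of $\Lambda$ is bounded, and
the formula
\[
\Phi=e^{-\mathbb H_0}\Phi-2\sqrt q\int_0^1e^{-t\mathbb H_0}\Lambda\,dt
\]
shows that $\Phi$ is continuous on $\R^6$. Since $\Phi\in H^2(\R^6)$, the map
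$x\mapsto\Phi(x,\cdot)$ is also continuous into $\h$. Thus
$\rho_\gamma(x)=\int|\Phi(x,y)|^2\,dy$ is continuous.

Fix $x\in\R^3$, and let $\delta_\epsilon$ be standard mollifiers centred at $x$.
They converge to the Dirac mass $\delta_x$ in $H^{-2}(\R^3)$. The domain of $h$ is
$H^2(\R^3)$, so $e^{-h}$ extends to a bounded injective map from $H^{-2}(\R^3)$ to
$\h$. Therefore $e^{-h}\delta_\epsilon\to g:=e^{-h}\delta_x\neq0$ in $\h$. Since
$\Phi$ is supermedian and injective,
\[
\Phi(x,x)=\lim_{\epsilon\to0}\langle\delta_\epsilon,\Phi\delta_\epsilon\rangle
\ge\langle g,\Phi g\rangle>0 .
\]
By continuity, $\Phi(x,\cdot)$ is nonzero near $x$, and so $\rho_\gamma(x)>0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ando}
T. Ando, \emph{Comparison of norms $|||f(A)-f(B)|||$ and $|||f(|A-B|)|||$},
Math. Z. \textbf{197} (1988), 403--409.

\bibitem{BLS}
V. Bach, E. H. Lieb and J. P. Solovej, \emph{Generalized Hartree--Fock theory and
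the Hubbard model}, J. Stat. Phys. \textbf{76} (1994), 3--89.

\bibitem{BB}
M. A. Buijse and E. J. Baerends, \emph{An approximate exchange-correlation hole
density as a functional of the natural orbitals}, Mol. Phys. \textbf{100} (2002),
401--421.

\bibitem{FLSS}
R. L. Frank, E. H. Lieb, R. Seiringer and H. Siedentop, \emph{M\"uller's
exchange-correlation energy in density-matrix-functional theory}, Phys. Rev. A
\textbf{76} (2007), 052517; arXiv:0705.1587.

\bibitem{FMNS}
R. L. Frank, L. Meng, P. T. Nam and H. Siedentop, \emph{Eigenvalue asymptotics of
M\"uller minimizers for atoms and molecules}, arXiv:2604.18386 (2026).

\bibitem{FNV}
R. L. Frank, P. T. Nam and H. Van Den Bosch, \emph{The maximal excess charge in
M\"uller density-matrix-functional theory}, Ann. Henri Poincar\'e \textbf{19}
(2018), 2839--2867.

\bibitem{Goto}
Y. Goto, \emph{Binding of atoms in M\"uller theory}, arXiv:1812.11754.

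\bibitem{Gross}
L. Gross, \emph{Existence and uniqueness of physical ground states}, J. Funct.
Anal. \textbf{10} (1972), 52--109.

\bibitem{JR}
A. Jen\v cov\'a and M. B. Ruskai, \emph{A unified treatment of convexity of
relative entropy and related trace functions, with conditions for equality}, Rev.
Math. Phys. \textbf{22} (2010), 1099--1121.

\bibitem{Klimsiak}
T. Klimsiak, \emph{Positive solutions for sublinear equations with compact
positivity-improving resolvent}, arXiv preprint (2026).

\bibitem{Kosaki}
H. Kosaki, \emph{Interpolation theory and the Wigner--Yanase--Dyson--Lieb
concavity}, Comm. Math. Phys. \textbf{87} (1982), 315--329.

\bibitem{Lieb73}
E. H. Lieb, \emph{Convex trace functions and the Wigner--Yanase--Dyson conjecture},
Adv. Math. \textbf{11} (1973), 267--288.

\bibitem{Lieb89}
E. H. Lieb, \emph{Two theorems on the Hubbard model}, Phys. Rev. Lett. \textbf{62}
(1989), 1201--1204.

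\bibitem{Muller}
A. M. K. M\"uller, \emph{Explicit approximate relation between reduced two- and
one-particle density matrices}, Phys. Lett. A \textbf{105} (1984), 446--452.

\bibitem{Petz85}
D. Petz, \emph{Quasi-entropies for states of a von Neumann algebra}, Publ. Res.
Inst. Math. Sci. \textbf{21} (1985), 787--800.

\bibitem{Petz86}
D. Petz, \emph{Sufficient subalgebras and the relative entropy of states of a von
Neumann algebra}, Comm. Math. Phys. \textbf{105} (1986), 123--131.

\bibitem{Sied09}
H. Siedentop, \emph{Das asymptotische Verhalten der Grundzustandsenergie des
M\"ullerfunktionals f\"ur schwere Atome}, J. Phys. A \textbf{42} (2009), 085201.

\bibitem{Sied26}
H. Siedentop, \emph{Two correlation scales in homogeneous density-matrix
functionals: the M\"uller logarithm and the sharp Cs\'anyi--Arias asymptotics},
arXiv:2611.18018 (2026).

\bibitem{Simon}
B. Simon, \emph{Schr\"odinger semigroups}, Bull. Amer. Math. Soc. (N.S.)
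\textbf{7} (1982), 447--526.

\bibitem{Uhlmann}
A. Uhlmann, \emph{Relative entropy and the Wigner--Yanase--Dyson--Lieb concavity in
an interpolation theory}, Comm. Math. Phys. \textbf{54} (1977), 21--32.

\bibitem{WY}
E. P. Wigner and M. M. Yanase, \emph{On the positive semidefinite nature of a
certain matrix expression}, Canad. J. Math. \textbf{16} (1964), 397--406.

\end{thebibliography}

\end{document}
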